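# A nonnegative coupling does not suffice for the null controllability of two heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider two heat equations in cascade, with one control and a coupling coefficient $a\ge0$. In dimension greater than one, it has been an open problem whether this system is always null controllable when the control and coupling regions are disjoint. We show that it is not. On a smooth flat compact manifold with boundary, of dimension 12, we construct a nonempty open set $O$ for which the system with $a=1_O$ is not null controllable in any time. For the Euclidean Laplacian on a convex domain of $\mathbb R^{29}$, we obtain the same conclusion with a smooth coupling $a\ge0$. All these systems are approximately controllable.

## 1. The problem and the results

Let $\Omega$ be a bounded domain, or the interior of a compact connected manifold with boundary. Let $\omega\subset\Omega$ be open and nonempty, and let $a\in L^\infty(\Omega)$. Consider
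$$
\partial_tu-\Delta u=1_\omega f,\qquad \partial_tv-\Delta v=a\,u,\qquad u=v=0\ \text{ on }\partial\Omega. \tag{1}
$$
The system is *null controllable in time $T$* if every datum $(u_0,v_0)\in L^2(\Omega)^2$ is steered to $(0,0)$ at time $T$ by some $f\in L^2((0,T)\times\omega)$.

A single heat equation is null controllable from every $\omega$ in every time [10, 14]. The corresponding question for (1) is a basic open problem on coupled parabolic equations; see [3] and the introduction of [1].

> Suppose that $a\ge0$ and that $a$ is bounded below by a positive constant on some nonempty open set $O$. The model case is $a=1_O$. Is (1) null controllable without any geometric condition on $\omega$ and $O$?

### Previous results

- If $\omega\cap O\neq\emptyset$, the answer is yes (de Teresa [9]; González-Burgos and de Teresa [11]).
- For $a=1_O$ and arbitrary $\omega$ and $O$, the system is approximately controllable (Kavian and de Teresa [13]).
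- In dimension one, the answer is yes (Rosier and de Teresa [16]).
- In any dimension, for sufficiently regular $a\ge0$, the answer is yes if both $\omega$ and $O$ satisfy the Geometric Control Condition of the wave equation (Alabau-Boussouira [1, Theorem 2.2]). Symmetric couplings were treated by Alabau-Boussouira and Léautaud [2].
- For couplings that *change sign*, null controllability can fail, or can require a minimal time, already in dimension one (Ammar Khodja, Benabdallah, González-Burgos and de Teresa [4]; see [7, 15] for recent refinements).

To our knowledge, no failure was known for a nonzero coupling of constant sign.

### New results

Let $D\subset\mathbb R^2$ be the unit disc, write $r=|x|$, and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We take
$$\Omega=D\times Y,\qquad \Delta=\Delta_x+Q(\partial_y),$$
where $Q$ is a positive definite quadratic form on $\mathbb R^k$, in one of two settings.

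**(T) Torus.** Here $k=10$, $Y=\mathbb T^{10}$ and
$$Q(n',n_{10})=|n'+n_{10}\theta|^2+n_{10}^2,\qquad \theta=(2^{1/10},\dots,2^{9/10})\in\mathbb R^9.$$
Then $\Delta$ is the Laplace–Beltrami operator of a flat compact manifold with smooth boundary.

**(B) Box.** Here $k=27$, $Y=(0,\pi)^{27}$ and
$$Q(n^{(0)},n^{(1)},n^{(2)})=\sum_{i=0}^2\gamma^i|n^{(i)}|^2,\qquad n^{(i)}\in\mathbb R^9,\quad \gamma=2^{1/27}.$$
After rescaling the sides of the box, $\Delta$ is the Euclidean Laplacian on a convex domain of $\mathbb R^{29}$.

Fix any radii $0<r_\omega<r_-<r_+<1$ and put $\omega=\{r<r_\omega\}$. In particular, $\omega$ may fill an arbitrarily large proportion of $\Omega$.

Call $a$ *obstructing* if, for a residual set of $v_0\in L^2(\Omega)$, the datum $(0,v_0)$ cannot be steered to zero in any time.

**Theorem 1.** *In setting* (T) *there is a nonempty open set $O\subset\{r_-<r<r_+\}$ such that $1_O$ is obstructing.*

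The second theorem needs some notation.

- In (T), let $\Gamma=\{\pm\mathrm{Id}\}$ and $\Lambda=\mathbb Z^9\times\{0\}$.
- In (B), let $\Gamma$ be the group of coordinate sign changes and $\Lambda=\mathbb Z^{27}$.

A function is *symmetric* if it has the form $\sum_{p\in\Lambda}a_p(r)e^{ip\cdot y}$ with real coefficients satisfying $a_{\sigma p}=a_p$ for all $\sigma\in\Gamma$. Let $\mathcal B$ be the Fréchet space of smooth symmetric functions on $D\times\mathbb T^k$ supported in $\{r_-\le r\le r_+\}$.

**Theorem 2.** *In either setting, let $a_*(r)$ be real, bounded and compactly supported in $(r_\omega,1)$. Then $a_*+b$ is obstructing for a residual set of $b\in\mathcal B$. In particular, there are obstructing couplings $a\in C^\infty(\overline\Omega)$ with $a\ge0$ everywhere and $a\ge\frac12$ on $\{r_-\le r\le r_+\}$.*

**Corollary 3.** *In each of the following situations there is a system* (1) *that is approximately controllable in every time and null controllable in no time.*

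1. *For every $d\ge29$: the Euclidean Laplacian on a bounded convex domain of $\mathbb R^d$, with a smooth coupling $a\ge0$.*
2. *For every $d\ge12$: a uniformly elliptic operator $\operatorname{div}(A\nabla\,\cdot)$ in place of $\Delta$, with $A$ symmetric and analytic, on a bounded domain of $\mathbb R^d$ with analytic boundary, and with $a=1_O$ for a nonempty open set $O$.*

So the general question has a negative answer, even in large time, and the geometric hypothesis of [1] cannot simply be dropped. Our examples do not decide the restricted questions in which the dimension is low, or $a=1_O$ with $\partial O$ smooth, or $\Delta$ is the Euclidean Laplacian on a smooth bounded domain.

### The method

We start from an idea of Ammar Khodja, Chouly and Duprez [5, §5.2], who were inspired by Guerrero and Imanuvilov [12]. To disprove a partial controllability property, they choose the Fourier coefficients of the coupling so as to prescribe a block of its matrix. They then test against a packet of $m$ modes with $m-1$ vanishing moments.

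We prescribe a block of *rank one*, so that the observation sees only one scalar exponential sum. Vanishing moments make this sum extremely small. Two further ingredients are needed.

- Modulo sources that are invisible from $\omega$, the effect of a radial coupling on a whispering gallery mode of the disc is exponentially small. The block can therefore be prescribed by a tiny perturbation, which preserves the sign of $a$.
- Lattice points on a shifted sphere supply very many modes, while imposing few conditions on each Fourier coefficient of $a$.

## 2. Duality

Norms without a subscript are $L^2(\Omega)$ norms. After time reversal, the adjoint system is
$$
\partial_t\psi=\Delta\psi,\qquad \partial_t\phi=\Delta\phi+a\psi,\qquad \phi=\psi=0\ \text{ on }\partial\Omega. \tag{2}
$$
For each integer $j\ge1$, let $U_j$ be the set of real $a\in L^\infty(\Omega)$ for which some solution of (2) with $L^2$ data satisfies
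$$\|\psi(j)\|>j\,\|\phi\|_{L^2((0,j)\times\omega)}.$$

**Lemma 4.**

(a) *Every $a\in\bigcap_jU_j$ is obstructing.*

(b) *If $a\in U_j$ and a sequence $a_\nu$ converges to $a$ weakly-$*$ in $L^\infty$, then $a_\nu\in U_j$ for large $\nu$.*

(c) *If $a\ge0$ and $a\not\equiv0$, then* (1) *is approximately controllable in every time.*

*Proof.* (a) Choose solutions $(\phi_j,\psi_j)$ with $\|\psi_j(j)\|=j$ and $\|\phi_j\|_{L^2((0,j)\times\omega)}<1$. Suppose that $f$ steers $(0,v_0)$ to zero at time $T$. Extending $f$ by zero, we may assume that $T$ is an integer. Differentiating $\langle u(t),\phi_j(T-t)\rangle+\langle v(t),\psi_j(T-t)\rangle$ and integrating over $(0,T)$ gives
$$\langle v_0,\psi_j(T)\rangle=-\int_0^T\!\!\int_\omega f(t)\,\phi_j(T-t).$$
Hence $\sup_{j\ge T}|\langle v_0,\psi_j(T)\rangle|<\infty$. But $\|\psi_j(T)\|\ge j$ for $j\ge T$. By the Banach–Steinhaus theorem, such $v_0$ form a meagre set. Now take the union over the integers $T$.

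(b) Keep the same initial data. Then $\psi$ is unchanged, and
$$\phi_\nu(t)-\phi(t)=\int_0^te^{(t-t')\Delta}(a_\nu-a)\psi(t')\,dt'.$$
This tends to zero in $L^2((0,j)\times\Omega)$, by compactness of $e^{t\Delta}$ for $t>0$ and dominated convergence.

(c) This is essentially the result of [13]; we include a proof covering our settings. Suppose that $\phi=0$ on $(0,T)\times\omega$. By analyticity in time, this holds for all $t>0$. Taking Laplace transforms, the meromorphic function
$$(\lambda-\Delta)^{-1}\phi(0)+(\lambda-\Delta)^{-1}a(\lambda-\Delta)^{-1}\psi(0)$$
vanishes on $\omega$.

Let $P$ be an eigenprojection of $\Delta$. The coefficient $PaP\psi(0)$ of the corresponding double pole vanishes on $\omega$. It therefore vanishes everywhere, since eigenfunctions are analytic. Thus $\int a|P\psi(0)|^2=0$, and analyticity gives $P\psi(0)=0$. So $\psi(0)=0$. The simple poles then give $\phi(0)=0$. ∎

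## 3. The main construction

Fix radii $r_\omega<r_0<r_1<r_2<r_3<1$ and nonempty open intervals $I_-\subset(r_0,r_1)$ and $I_+\subset(r_2,r_3)$. Put $I=I_-\cup I_+$.

**Proposition 5.** *Let $a$ be bounded, symmetric and supported in $\{r_0\le r\le r_3\}$, with $a_p$ supported in $[r_1,r_2]$ for every $p\ne0$. Assume that $\{p:a_p\not\equiv0\}$ is*

- *contained in a finite union of lines $\mathbb Zq$, $q\in\Lambda\setminus\{0\}$, in setting* (T);
- *finite, in setting* (B).

*Let $T>0$. For every large integer $L$ there is a symmetric trigonometric polynomial*
$$b^L=\sum_{0<|p|\le L^{21}}b_p^L(r)e^{ip\cdot y},\qquad b_p^L\in C_c^\infty(I),$$
*with the following properties.*

1. *For every fixed $m$, $\ \max_p\|b_p^L\|_{C^m}=O(e^{-L})$ as $L\to\infty$.*
2. *System* (2) *with coupling $a+b^L$ has a solution satisfying*
$$\|\psi(T)\|\ge e^{-CL^{20}},\qquad \|\phi\|_{L^2((0,T)\times\omega)}\le e^{-cL^{21}}.$$

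Throughout this section $L$ is large. The positive constants $c,C$ may depend on the fixed data, including $a$ and $T$. They do not depend on $L$ or on the frequencies.

### 3.1. The frequencies

For $m\in\mathbb Z^k$, let $e_m=c_Y\sin(m\cdot y)$ in (T) and $e_m=c_Y\prod_i\sin(m_iy_i)$ in (B). The constant $c_Y$ normalizes the nonzero $e_m$ in $L^2(Y)$. We have $-Q(\partial_y)e_m=Q(m)e_m$, and in (B) the $e_m$ vanish on $\partial Y$.

Every symmetric function $a$ satisfies
$$a\,e_n=\sum_pa_p\,e_{n+p}. \tag{3}$$
To see this, take the odd part of $ae^{in\cdot y}=\sum_p a_pe^{i(n+p)\cdot y}$: under $y\mapsto-y$ in (T), and in each variable in (B).

Put
$$s(n,p)=Q(n)-Q(n+p),\qquad \mathcal A=\{p:\ 0<|p|\le L^{21},\ a_p\not\equiv0\}.$$
Given a finite set $\mathcal N\subset\mathbb Z^k$, put
$$\mathcal P=\Gamma(\mathcal N-\mathcal N)\setminus\{0\},\qquad S_p=\{s(n,\sigma p):n\in\mathcal N,\ \sigma\in\Gamma\}.$$

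**Lemma 6.** *One can choose $\mathcal N$, with $\mathcal P\subset\Lambda\cap\{|p|\le L^{21}\}$, so that the following hold.*

(i) *$N:=\#\mathcal N$ satisfies $L^{21}\le N\le L^C$. Moreover $Q\le CL^{20}$ on $\mathcal N$, and $(e_n)_{n\in\mathcal N}$ is orthonormal.*

(ii) *For $p\in\mathcal P$, $\#S_p\le CL^6$. For $(n,p)\in\mathcal N\times(\mathcal P\cup\{0\})$, the number $s(n,p)$ determines both $p$ and $1_{\mathcal N}(n+p)$.*

(iii) *For $p\in\mathcal A$, $\#S_p\le CL^3$, and $|s|\ge cL^{10}$ for all $s\in S_p$.*

(iv) *For $p\in\mathcal P\cup\mathcal A$, we have $0\notin S_p$ and $S_p\subset[-L^{43},L^{43}]$. Distinct points of $S_p\cup\{0\}$ are at least $L^{-C}$ apart.*

*Proof.* We use two classical facts. The first is Liouville's inequality:
$$\Big|\sum_{i=0}^{l-1}q_i2^{i/l}\Big|\ge c_l|q|^{1-l}\qquad(q\in\mathbb Z^l\setminus\{0\}). \tag{4}$$
It holds because the norm of this algebraic integer is a nonzero integer.

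The second is the pigeonhole argument of Behrend [6]. For an integer $R\ge1$, the $(2R+1)^9$ points of $\mathbb Z^9\cap[-R,R]^9$ have at most $9R^2+1$ distinct norms. Hence some full lattice sphere
$$\Sigma_R=\{z\in\mathbb Z^9:|z|=\rho_R\},\qquad \rho_R\le3R,$$
has at least $R^7$ points.

*Setting* (T). Identify $\Lambda$ with $\mathbb Z^9$. For each of the finitely many vectors $q$ in the hypothesis, $2\theta\cdot q$ is irrational. By equidistribution and a union bound, there is an integer $h\in[L^{10},2L^{10}]$ such that
$$\operatorname{dist}(2h\,\theta\cdot q,\mathbb Z)\ge c\quad\text{for all these }q. \tag{5}$$
Take $\mathcal N=\Sigma_{L^3}\times\{h\}$. Then (i) holds. For $n=(z,h)\in\mathcal N$ and $p\in\Lambda$,
$$s(n,p)=-2h\,\theta\cdot p-d,\qquad d=|z+p|^2-|z|^2\in\mathbb Z.$$
Since $1,\theta_1,\dots,\theta_9$ are rationally independent, $s(n,p)$ determines $p$ and $d$. Moreover, $n+p\in\mathcal N$ exactly when $d=0$. For $p\in\mathcal P$ we have $|d|\le81L^6$. This proves (ii).

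For $p=jq$ with $j\ne0$,
$$s(n,jq)=-j\,\big(2h\,\theta\cdot q+2z\cdot q+j|q|^2\big).$$
The integer $z\cdot q$ is $O(L^3)$, which bounds $\#S_p$. If $|j|\le c_1h$, with $c_1$ small, the bracket has modulus at least $ch$. If $|j|>c_1h$, it has modulus at least $c$, by (5). In both cases $|s|\ge ch$. This proves (iii).

*Setting* (B). Let $\zeta=(1,\gamma^3,\dots,\gamma^{24})$, and let $\xi\in\mathbb Z^9$ be the coordinatewise integer part of $C_0L^{10}\zeta$. For a large constant $C_0$, inequality (4) with $l=9$ gives
$$|\xi\cdot q|\ge c_9C_0L^{10}(12L)^{-8}-36L\ge100L^2\qquad(q\in\mathbb Z^9,\ 0<|q|\le12L). \tag{6}$$
Take $\mathcal N=(\xi+\Sigma_L)^3$. All coordinates of its points are positive, so (i) holds. For $n^{(i)}=\xi+z^{(i)}$,
$$s(n,p)=-\sum_{i=0}^2\gamma^i\big(2\xi\cdot p^{(i)}+d_i\big),\qquad d_i=|z^{(i)}+p^{(i)}|^2-|z^{(i)}|^2.$$
This number determines the three integers in brackets. For $p\in\mathcal P\cup\{0\}$ we have $|p^{(i)}|\le6L$ and $|d_i|\le81L^2$. By (6), and since $200>2\cdot81$, each bracket determines $p^{(i)}$ and $d_i$. Also, $n+p\in\mathcal N$ exactly when all the $d_i$ vanish. There are $O(L^6)$ triples $(d_i)$, so (ii) holds.

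For $p$ in the fixed finite set $\mathcal A$ we have $d_i=O(L)$. Moreover $\sum_i\gamma^i\zeta\cdot p^{(i)}\neq0$, by (4) with $l=27$. This proves (iii).

Finally, in both settings $0\notin S_p$ follows from (ii) and (iii). The elements of $S_p$ belong to $\mathbb Z[2^{1/k}]$ and have coefficients $O(L^{42})$. So (4) gives the rest of (iv). ∎

### 3.2. A whispering gallery mode

Let $\ell=\lceil L^{13/2}\rceil$, and let $j_{\ell,1}<j_{\ell,2}<\cdots$ be the positive zeros of the Bessel function $J_\ell$. Put $\kappa=j_{\ell,1}^2$. In polar coordinates, let
$$w=W(r)\cos\ell\vartheta,$$
where $W$ is the positive multiple of $J_\ell(\sqrt\kappa\,r)$ for which $\|w\|_{L^2(D)}=1$. Then $-\Delta_xw=\kappa w$, $W>0$ on $(0,1)$, and $W$ has a simple zero at $1$.

For radial functions $g$,
$$(-\Delta_x-\kappa)(wg)=w\,\mathcal Dg, \tag{7}$$
where
$$\mathcal Dg=-\frac{(rW^2g')'}{rW^2}=-g''-\beta g',\qquad \beta=\frac1r+\frac{2W'}W.$$

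**Lemma 7.** *On $[r_0,r_3]$ we have $\beta\ge c\ell$ and $|\beta^{(i)}|\le C^{i+1}i!\,\ell$ for all $i\ge0$. Moreover,*
$$\int_0^{r_3}W^2r\,dr\le Ce^{-c\ell}\int_{r_3}^1W^2r\,dr.$$

*Proof.* We use the following classical facts [17, Ch. XV]:
$$\frac{j_{\ell,1}}{\ell}\to1,\qquad J_\ell(t)=\frac{(t/2)^\ell}{\ell!}\prod_i\Big(1-\frac{t^2}{j_{\ell,i}^2}\Big),\qquad \sum_ij_{\ell,i}^{-2}=\frac1{4(\ell+1)}.$$
They show that $W'/W$ is holomorphic for complex $r$ with $0<|r|<1$, and that
$$\Big|\frac{W'}W\Big|\le\frac\ell{|r|}+\frac{\kappa}{2(\ell+1)(1-|r|^2)}.$$
Cauchy's estimates give the bounds on $\beta^{(i)}$.

Fix $r_3<r_4<r_5<1$. For some $c\in(0,1)$ and all large $\ell$, we have $\ell^2-\kappa r^2>c^2\ell^2$ on $(0,r_5]$. The function $H=rW'/W$ satisfies
$$rH'=\ell^2-\kappa r^2-H^2,\qquad H(0)=\ell.$$
So $H'>0$ at any point of $(0,r_5]$ where $H=c\ell$, and hence $H\ge c\ell$ on this interval. This gives the lower bound on $\beta$. It also gives $W(r)\le(r_3/r_4)^{c\ell}W(r')$ for $r\le r_3$ and $r'\in[r_4,r_5]$, which implies the integral bound. ∎

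**Cutoffs and derivative bounds.** Fix two cutoffs $\chi,\eta$ with values in $[0,1]$ and of Gevrey class 2, so that their $i$-th derivatives are bounded by $C^{i+1}i!^2$. We require:

- $\chi=1$ on $[r_1,r_2]$, $\operatorname{supp}\chi\subset(r_0,r_3)$, and $\operatorname{supp}\chi'\subset I$;
- $\eta=0$ on $[0,r_2]$, $\eta=1$ on $[r_3,1]$, and $\operatorname{supp}\eta'\subset I_+$.

Put $M=L^{50}$. For $m\le L^7$ define
$$\|f\|_m=\max_{0\le i\le m}M^{-i}\sup_{[r_0,r_3]}|f^{(i)}|.$$
If $|V^{(i)}|\le B(M/L^7)^i$ for all $i\le L^7$, then Leibniz's formula gives
$$\|Vf\|_m\le(1+L^{-7})^mB\|f\|_m\le eB\|f\|_m.$$
This applies to $\chi$ and $\eta$ with $B=C$, and to $\beta$ with $B=C\ell$. Hence, for $|s|\le L^{43}$ and as long as all indices are at most $L^7$,
$$
\begin{gathered}
\|\eta\|_m\le C,\qquad \|\chi f\|_m\le C\|f\|_m,\qquad \|\beta f\|_m\le C\ell\|f\|_m,\\
\|(\mathcal D-s)f\|_m\le2M^2\|f\|_{m+2}.
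\end{gathered}\tag{8}
$$
The same bounds hold on subintervals of $[r_0,r_3]$.

### 3.3. Sources that are invisible from $\omega$

For functions of $r$ and a real number $s$, write $f_1\equiv_sf_2$ if
$$f_1-f_2=(\mathcal D-s)g\quad\text{for some }g\in W^{2,\infty}(0,1)\text{ vanishing on }(0,r_0].$$
This equivalence relation is compatible with linear combinations. For such $g$, we have $wg\in H^2(D)\cap H^1_0(D)$.

Let $f$ be smooth, zero on $(0,r_0]$ and constant near $1$. For any polynomial $R$, dividing $R(X)-R(s)$ by $X-s$ gives
$$R(\mathcal D)f\equiv_sR(s)f. \tag{9}$$

The first lemma of this subsection shows that the radial part $a_0$ of $a$ is equivalent to an exponentially small function.

**Lemma 8.** *There is a real number $G$ with $|G|\le Ce^{-c\ell}$ such that $a_0\equiv_0G\eta$.*

*Proof.* Put
$$G=\int_0^1a_0W^2r\,dr\Big/\int_0^1\eta W^2r\,dr.$$
Lemma 7 gives the bound on $G$. Define $g$ by $g(0)=0$ and
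$$g'(r)=-\frac1{rW(r)^2}\int_0^r(a_0-G\eta)W^2\rho\,d\rho.$$
Then $g=0$ on $(0,r_0]$ and $\mathcal Dg=a_0-G\eta$. For $r>r_3$ the integral equals $G\int_r^1W^2\rho\,d\rho$, which is analytic and vanishes to third order at $1$. So $g'$ is analytic at $1$, and $g\in W^{2,\infty}(0,1)$. ∎

The next lemma treats the other Fourier coefficients of $a$. It requires no regularity of them.

**Lemma 9.** *Let $f$ be real, measurable and supported in $[r_1,r_2]$, with $|f|\le1$. Let $cL^{10}\le|s|\le L^{43}$. Then there is a real $f_s\in C_c^\infty(I)$ such that*
$$f\equiv_sf_s,\qquad \|f_s\|_{L^7-2}\le e^{-c'L^{7/2}}.$$

*Proof.* Let $\tau=\varepsilon L^{7/2}$, with $\varepsilon>0$ small and fixed. By Lemma 7, on $[r_0,r_3]$ we have
$$4\tau\le\beta,\qquad 2\tau\beta\le|s|,\qquad\text{and hence}\quad 8\tau^2\le|s|.$$
We first find $g\in W^{2,\infty}(r_0,r_3)$ such that
$$(\mathcal D-s)g=f,\qquad |g(r)|\le\exp\big(-\tfrac\tau2\operatorname{dist}(r,[r_1,r_2])\big). \tag{10}$$

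*Case $s<0$.* Solve the equation with $g(r_0)=g(r_3)=0$. We have
$$(\mathcal D-s)e^{\pm\tau r}=(|s|-\tau^2\mp\tau\beta)e^{\pm\tau r}\ge e^{\pm\tau r}.$$
Both $e^{\tau(r-r_1)}$ and $e^{\tau(r_2-r)}$ dominate $|f|$. By the maximum principle, they both dominate $|g|$. This gives (10).

*Case $s>0$.* Take the solution that vanishes for $r\le r_1$, and put
$$E=g'^2+sg^2+2\tau gg'=(g'+\tau g)^2+(s-\tau^2)g^2.$$
Then $g^2\le E\le\frac32(g'^2+sg^2)$. Using $g''=-\beta g'-sg-f$ and $2\tau\beta|gg'|\le\beta g'^2+\tau^2\beta g^2$, we obtain
$$
\begin{aligned}
E'&=-2(\beta-\tau)g'^2-2\tau sg^2-2\tau\beta gg'-2f(g'+\tau g)\\
&\le-\tau E+2|f|\sqrt E.
\end{aligned}
$$
Hence $E\le1$ on $[r_1,r_2]$, and $E\le e^{-\tau(r-r_2)}$ for $r\ge r_2$. This again gives (10).

Now put $f_s=f-(\mathcal D-s)(\chi g)$. Then $f\equiv_sf_s$, and $f_s$ is supported in $\operatorname{supp}\chi'$. Cover this support by two fixed compact intervals contained in $I$. On these intervals,
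$$g''=-\beta g'-sg,\qquad |g|\le\delta:=e^{-c''L^{7/2}}.$$
The elementary inequality $\sup|g'|\le2L^7\sup|g|+L^{-7}\sup|g''|$, together with $\beta=o(L^7)$, gives $|g'|\le M\delta$ there.

Suppose that $|g^{(i)}|\le M^i\delta$ on these intervals for all $i\le m+1$, where $m+2\le L^7$. The equation and (8) give
$$|g^{(m+2)}|\le C\ell M^{m+1}\delta+|s|M^m\delta\le M^{m+2}\delta.$$
By induction, $|g^{(i)}|\le M^i\delta$ for all $i\le L^7$. Since $f=0$ on these intervals, (8) yields $\|f_s\|_{L^7-2}\le CM^2\delta$. ∎

### 3.4. Proof of Proposition 5

**Step 1: the perturbation.** For $p\in\mathcal P\cup\mathcal A$ and $s\in S_p$, define the Lagrange polynomial
$$\Pi_{p,s}(X)=\prod_{s'\in(S_p\cup\{0\})\setminus\{s\}}\frac{X-s'}{s-s'}.$$
Write $K=\#S_p$. By (8) and Lemma 6(iv),
$$\|\Pi_{p,s}(\mathcal D)f\|_m\le L^{CK}\|f\|_{m+2K}\qquad\text{if }m+2K\le L^7. \tag{11}$$

For $p\in\mathcal A$ and $s\in S_p$, Lemmas 6(iii) and 9 give $f_{p,s}\in C_c^\infty(I)$ with
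$$a_p\equiv_sf_{p,s},\qquad \|f_{p,s}\|_{L^7-2}\le Ce^{-cL^{7/2}}.$$
We make the same choice for all $p$ in one $\Gamma$-orbit. Put
$$A_p=\sum_{s\in S_p}\Pi_{p,s}(\mathcal D)f_{p,s}\in C_c^\infty(I).$$
By (9), $A_p\equiv_sf_{p,s}\equiv_sa_p$ for every $s\in S_p$. For fixed $m$, estimate (11) with $K\le CL^3$ gives
$$\|A_p\|_m\le\exp\big(CL^3\log L-cL^{7/2}\big). \tag{12}$$

For $p\in\mathcal P$, Lemma 6(ii) shows that
$$s(n,\sigma p)\longmapsto1_{\mathcal N}(n+\sigma p)$$
is a well-defined function $\epsilon_p:S_p\to\{0,1\}$. Put
$$B_p=G\sum_{s\in S_p}\epsilon_p(s)\,\Pi_{p,s}(\mathcal D)\eta.$$
Since $\Pi_{p,s}(0)=0$ and $\mathcal D$ annihilates constants, $B_p$ is supported in $\operatorname{supp}\eta'\subset I$. By (9), $B_p\equiv_sG\epsilon_p(s)\eta$ for every $s\in S_p$. For fixed $m$, Lemma 8 and (11) with $K\le CL^6$ give
$$\|B_p\|_m\le\exp\big(CL^6\log L-cL^{13/2}\big). \tag{13}$$

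Set $A_p=0$ for $p\notin\mathcal A$ and $B_p=0$ for $p\notin\mathcal P$, and define
$$b_p^L=B_p-A_p.$$
These coefficients are real and depend only on the $\Gamma$-orbit of $p$. Property 1 follows from (12) and (13).

Let $\mathcal F=\{0\}\cup\mathcal P\cup\mathcal A$. We have arranged that
$$a_p+b_p^L\ \equiv_{s(n,p)}\ G\,1_{\mathcal N}(n+p)\,\eta\qquad(n\in\mathcal N,\ p\in\mathcal F). \tag{14}$$
For $p=0$ this is Lemma 8. For $p\in\mathcal A\setminus\mathcal P$ we have used that $n+p\notin\mathcal N$.

Relation (14) is the rank-one block. Modulo invisible sources, the coupling sends every mode $we_n$, $n\in\mathcal N$, to the same function $G\eta w\sum_{m\in\mathcal N}e_m$, apart from very high frequencies.

**Step 2: the packet.** For $n\in\mathcal N$, put $\mu_n=\kappa+Q(n)$, so that $0<\mu_n\le CL^{20}$. As in [5], solve $N-1$ homogeneous linear equations to find real numbers $c_n$ with
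$$\sum_{n\in\mathcal N}c_n^2=1,\qquad \sum_{n\in\mathcal N}c_n\mu_n^i=0\quad(0\le i\le N-2).$$
Define
$$\psi(t)=\sum_{n\in\mathcal N}c_ne^{-\mu_nt}\,w\,e_n,\qquad F(t)=\sum_{n\in\mathcal N}c_ne^{-\mu_nt}.$$
The function $\psi$ solves the Dirichlet heat equation. By orthonormality, $\|\psi(T)\|\ge e^{-CL^{20}}$. By Taylor's formula and $N\ge L^{21}$,
$$\sup_{[0,T]}|F|\le\sqrt N\,\frac{(CL^{20}T)^{N-1}}{(N-1)!}\le e^{-N}. \tag{15}$$

**Step 3: the observed component.** By (14), there are functions $g_{n,p}\in W^{2,\infty}(0,1)$, vanishing on $(0,r_0]$, such that
$$(\mathcal D-s(n,p))g_{n,p}=a_p+b_p^L-G\,1_{\mathcal N}(n+p)\,\eta.$$
The finite sum
$$\Phi(t)=\sum_{n\in\mathcal N}\sum_{p\in\mathcal F}c_ne^{-\mu_nt}\,w\,g_{n,p}\,e_{n+p}$$
lies in the domain of the Dirichlet Laplacian and **vanishes identically on $\omega$**.

Let $a^{\rm hi}=\sum_{|p|>L^{21}}a_pe^{ip\cdot y}$. By (3), (7) and the inclusion $\mathcal N-\mathcal N\subset\mathcal F$,
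$$(\partial_t-\Delta)\Phi=(a+b^L)\psi-R_1-R_2,$$
where
$$R_1=G\,F(t)\,\eta\,w\sum_{m\in\mathcal N}e_m,\qquad R_2=a^{\rm hi}\psi.$$
Therefore $(\phi,\psi)$ solves (2) with coupling $a+b^L$ if we set
$$\phi(t)=\Phi(t)+\int_0^te^{(t-t')\Delta}(R_1+R_2)(t')\,dt'.$$
On $\omega$ only the integral remains, and we estimate its two terms.

By (15), $\|R_1(t')\|\le C\sqrt Ne^{-N}\le e^{-cL^{21}}$ for $t'\in[0,T]$.

Bessel's inequality in $y$ and the uniform boundedness of the $e_n$ give $\|R_2(t')\|\le C\sqrt N$. Moreover, $R_2$ is supported in $\{r\ge r_0\}$. Since $|n|\le CL^{10}$ on $\mathcal N$, it contains only $y$-modes $e_m$ with $Q(m)\ge cL^{42}$. The Davies–Gaffney estimate [8] for the Dirichlet heat semigroup of the disc states that
$$\|1_Ve^{t\Delta_x}1_{V'}\|_{L^2\to L^2}\le e^{-\operatorname{dist}(V,V')^2/4t}.$$
Since $e^{t\Delta}=e^{t\Delta_x}\otimes e^{tQ(\partial_y)}$, it follows that for all $t>0$,
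$$\|1_\omega e^{t\Delta}R_2(t')\|\le C\sqrt N\exp\Big(-\frac{(r_0-r_\omega)^2}{4t}-cL^{42}t\Big)\le e^{-c'L^{21}}.$$

Hence $\|\phi\|_{L^2((0,T)\times\omega)}\le e^{-cL^{21}}$, which proves property 2. ∎

## 4. Proofs of the main results

Applied with $T=j$, Proposition 5 shows that $a+b^L\in U_j$ for all large $L$. Property 1 and the bound on the degree show that $b^L\to0$ in $C^\infty$.

### Proof of Theorem 2

By Lemma 4(b), the set $\mathcal B_j=\{b\in\mathcal B:a_*+b\in U_j\}$ is open in $\mathcal B$. We show that it is dense.

Symmetric trigonometric polynomials with coefficients in $C_c^\infty(r_-,r_+)$ are dense in $\mathcal B$. Let $b$ be one of them. Choose $[r_1,r_2]\subset(r_-,r_+)$ containing the supports of its coefficients. Choose $[r_0,r_3]\subset(r_\omega,1)$ containing $[r_-,r_+]$ and $\operatorname{supp}a_*$. Apply Proposition 5 to $a_*+b$, with $I_-=(r_-,r_1)$ and $I_+=(r_2,r_+)$. Then $b+b^L\in\mathcal B_j$ for large $L$, and $b+b^L\to b$ in $\mathcal B$.

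By Baire's theorem, $\bigcap_j\mathcal B_j$ is a dense $G_\delta$ set. By Lemma 4(a), $a_*+b$ is obstructing for every $b$ in this set.

For the last assertion, take $a_*\ge0$ smooth and equal to $1$ on $[r_-,r_+]$, and take $b\in\bigcap_j\mathcal B_j$ with $|b|<\frac12$. ∎

### Proof of Theorem 1

We construct increasing open sets $O_j$, increasing compact intervals $K_j$, and decreasing open intervals $V_j\supset K_j$, with the following properties.

(a) $O_j\subset\{r\in K_j\}$, and $1_{O_j}$ is symmetric, with Fourier spectrum in finitely many lines $\mathbb Zq$.

(b) For $j\ge1$, $\ O_j\setminus O_{j-1}\subset\{r\in K_j\setminus K_{j-1}\}$.

(c) For $j\ge1$, $\ 1_{O_j\cup Z}\in U_j$ for every measurable set $Z\subset\{r\in V_j\setminus K_j\}$.

Start with $V_0=(r_-,r_+)$, a nondegenerate compact interval $K_0\subset V_0$, and $O_0=\{r\in\operatorname{int}K_0\}$.

Suppose that step $j-1$ is complete, and write $K_{j-1}=[r_1,r_2]$. Choose $K_j=[r_0,r_3]\subset V_{j-1}$ with $r_0<r_1$ and $r_3>r_2$. Let $I=(r_0,r_1)\cup(r_2,r_3)$, and apply Proposition 5 to
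$$a=1_{O_{j-1}}+\tfrac12\,1_I(r).$$
The polynomial $b^L$ has at most $L^C$ terms, each of size $O(e^{-L})$. So for large $L$ we obtain a function
$$b=\sum_{i=1}^J\rho_i(r)\cos(p_i\cdot y),\qquad p_i\in\Lambda\setminus\{0\},\quad \rho_i\in C_c^\infty(I),\quad |\rho_i|<\frac1{2J},$$
such that $a+b\in U_j$.

We now replace $\frac12 1_I+b$ by the indicator of a finely layered set. Write $\{t\}$ for the fractional part of $t$, and put
$$E_\nu=\bigcup_{i=1}^J\Big\{(x,y):\ r\in I,\quad 0<\{\nu r\}-\frac{i-1}J<\frac1{2J}+\rho_i(r)\cos(p_i\cdot y)\Big\}.$$
The $J$ sets in this union are open and pairwise disjoint. The indicator of the $i$-th set depends only on $r$ and $\cos(p_i\cdot y)$. It is therefore symmetric, with spectrum in $\mathbb Zp_i$.

For fixed $y$, the $i$-th set occupies a proportion $\frac1{2J}+\rho_i(r)\cos(p_i\cdot y)+o(1)$ of each period of $\{\nu r\}$ contained in $I$, uniformly as $\nu\to\infty$. Hence $1_{E_\nu}\to\frac12 1_I+b$ weakly-$*$.

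By Lemma 4(b), for large $\nu$ the open set $O_j=O_{j-1}\cup E_\nu$ satisfies $1_{O_j}\in U_j$. The union is disjoint, so (a) and (b) hold. By Lemma 4(b) again, membership in $U_j$ persists when $O_j$ is changed on a set of sufficiently small measure. Thus (c) holds if we take $V_j\subset V_{j-1}$ to be a sufficiently small neighbourhood of $K_j$. This completes the induction.

The set $O=\bigcup_jO_j$ is open and nonempty. By (b), $O\setminus O_j\subset\{r\in V_j\setminus K_j\}$ for every $j$. By (c), $1_O\in U_j$ for every $j$. Lemma 4(a) shows that $1_O$ is obstructing. ∎

### Proof of Corollary 3

To raise the dimension, multiply $\Omega$ and $\omega$ by further intervals in (B), or by further circles in (T), and keep $a$ independent of the new variables. Let $\varphi$ be the first normalized eigenfunction of the new factor, with eigenvalue $\lambda$. Suppose that some control steered $(0,v_0\otimes\varphi)$ to zero. Its $\varphi$-component, multiplied by $e^{\lambda t}$, would then steer $(0,v_0)$ to zero in the original system. So null controllability still fails in every time.

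The proof of Lemma 4(c) applies unchanged to these products and gives approximate controllability. Part 1 now follows from Theorem 2.

For part 2, consider the map
$$(x',x_m,y)\longmapsto\big(x',\sqrt{2x_m}\cos y,\sqrt{2x_m}\sin y\big).$$
It is an analytic, volume-preserving embedding of $\{x\in\mathbb R^m:x_m>0\}\times\mathbb T$ into $\mathbb R^{m+1}$. Alternating such maps with translations gives an analytic, volume-preserving embedding $\Theta$ of a neighbourhood of $\overline D\times\mathbb T^{d-2}$ into $\mathbb R^d$.

Write $\Delta=\operatorname{div}(A_0\nabla\,\cdot)$, where $A_0$ is a constant positive definite matrix. Then $\Theta$ transforms $\Delta$ into $\operatorname{div}(A\nabla\,\cdot)$, with
$$A=\big(\Theta'A_0\,\Theta'^{\,\mathsf T}\big)\circ\Theta^{-1}.$$
Transporting the example of Theorem 1 by $\Theta$ proves part 2. ∎
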